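\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title[Nonuniqueness for Shigesada--Kawasaki--Teramoto models]{Nonuniqueness for deterministic and stochastic Shigesada--Kawasaki--Teramoto population models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak solutions to the Shigesada--Kawasaki--Teramoto cross-diffusion system with three or more species are shown to be nonunique, even for positive coefficients in detailed balance. For an open set of coefficients and, on an interval, for a dense set of bounded initial data, there is a continuum of local solutions. They are bounded, strictly positive, and continuous for positive times, and under detailed balance they satisfy the entropy identity. No Lipschitz continuous Hilbert--Schmidt noise restores uniqueness, and the known global martingale solutions are not unique in law. The examples extend to cylinders in every space dimension. The proof rests on an unstable self-similar solution, which is found from an explicit dispersion relation, without external forces or numerical input. For two species with comparable diffusion rates, pathwise uniqueness on an interval is proved.
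\end{abstract}

\maketitle

\section{Introduction}

In the model of Shigesada, Kawasaki, and Teramoto (SKT) \cite{SKT79}, the motility of an individual increases with the population densities at its location. For $n$ species in a random environment, the densities $u_1,\ldots,u_n$ solve
\begin{equation}\label{1.eq}
  \dd u_i-\Delta P_i(u)\dd t=\sum_{j=1}^n\sigma_{ij}(u)\dd W_j(t)\quad\mbox{in }\dom,\ t>0,\ i=1,\ldots,n,
\end{equation}
subject to
\begin{equation}\label{1.bic}
  u_i(0)=u_i^0\quad\mbox{in }\dom,\qquad \na P_i(u)\cdot\nu=0\quad\mbox{on }\pa\dom,\ t>0,
\end{equation}
where $\dom\subset\R^d$ is a bounded domain with outer normal $\nu$ and
\begin{equation}\label{1.P}
  P_i(u)=u_i\bigg(a_{i0}+\sum_{j=1}^n a_{ij}u_j\bigg).
\end{equation}
The diffusion matrix is the Jacobian $A(u)=P'(u)$, and $\sigma=0$ gives the deterministic model. If the detailed-balance condition
\begin{equation}\label{1.db}
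  \pi_ia_{ij}=\pi_ja_{ji},\quad i,j=1,\ldots,n,\quad\mbox{for some }\pi_1,\ldots,\pi_n>0
\end{equation}
holds, then $h(u)=\sum_i\pi_i(u_i(\log u_i-1)+1)$ is an entropy density. This structure yields global weak solutions for $\sigma=0$ \cite{CDJ18} and, by the work of Braukhoff, Huber, and J\"ungel \cite{BHJ22}, global martingale solutions for multiplicative noise. Both results rely on compactness and leave open whether the initial datum determines the solution or its law.

We show that it does not, as soon as there are three species. The failure is not caused by vacuum, unbounded densities, or a loss of entropy. It occurs for uniformly positive, piecewise smooth data with a single jump, and along the solutions the system is uniformly parabolic.

Two obstacles have to be overcome. First, we need an instability in a system that dissipates a convex entropy and contains neither reactions nor forces. Second, an instability at $t=0$ amplifies the noise as well, and the noise may then hide the difference between the solutions.

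Our strategy is as follows. Jump data are invariant under the parabolic scaling and give rise to self-similar solutions $U(x/\sqrt t)$. We look for a profile $U$ whose linearization has a solution $t^\lambda Z(x/\sqrt t)$ with $\re\lambda>0$. Such a perturbation vanishes at $t=0$. We start from the system
\begin{equation}\label{1.model}
  \pa_tu_1=\pa_{xx}\big(u_1(1+u_2+u_3)\big),\quad
  \pa_tu_2=\pa_{xx}\big(u_2(1+u_1)\big),\quad
  \pa_tu_3=\eps\pa_{xx}u_3 .
\end{equation}
For small $\eps$, the first two species are almost at rest in the environment set by $u_3$. If the jump of $u_3$ is large, its Gaussian tail divides the line into three zones. An increase of $P_1$ creates a disturbance in the right zone. This disturbance diffuses across the middle zone and lowers $P_1$ when it reaches the left zone. The result is a negative feedback with delay. In a suitable limit, its dispersion relation is
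\begin{equation}\label{1.disp}
  (1+\sqrt2)e^{\kappa/\sqrt2}+\Gamma=0,
\end{equation}
where $\kappa^2$ is the rescaled growth rate and $\Gamma>0$ measures the jump of $u_3$. For large $\Gamma$, there are roots with $\re\kappa>0$ and $\re\kappa^2>0$. The instability survives for small $\eps>0$ and for nearby coefficients, among which are positive ones satisfying \eqref{1.db}.

To deal with the noise, we deform the profile continuously into a constant and stop when the largest growth exponent $\omega$ is positive but small. In similarity variables, the noise has size $t^{1/4}$. It is then negligible against the unstable mode $t^\omega$ as $t\to0$, and the amplitude of this mode can be read off from almost every path.

The outcome can be summarized as follows; exact statements are given in Section \ref{sec.main}.

\begin{theorem}[Informal statement]
For every $n\ge3$, there are positive coefficients in detailed balance and bounded positive initial data such that \eqref{1.eq}--\eqref{1.P} has a continuum of bounded positive local solutions satisfying the entropy identity. On an interval, this holds for $\sigma=0$ and for every Lipschitz continuous noise, and the initial data are dense. Under the hypotheses of \cite{BHJ22}, the solutions extend to global martingale solutions with mutually singular laws.
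\end{theorem}

Let us review what was known. Global weak solutions for two species were constructed in \cite{ChJu04,ChJu06}. For the stochastic model, we refer to \cite{KuNe20} for local solutions and to \cite{BHJ22,Hub25} for martingale solutions. Uniqueness has been proved for classical solutions \cite{Ama89}, for positive definite diffusion matrices \cite{PhTe19}, for special structures of $A$ \cite{ChJu18}, and under a smallness condition \cite{BMM21}. Weak--strong uniqueness is studied in \cite{ChJu19,GHJ26}. One statement of the preprint \cite{GHJ26} conflicts with our result, and we explain the reason in Section \ref{sec.disc}. Nonuniqueness for a nonlinear parabolic system was observed as early as \cite{God61}. For cross-diffusion, it was recently proved for a degenerate hyperbolic--parabolic model with drifts and segregated data \cite{CJSY26}. We know of no earlier example for the SKT system.

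The route from an unstable self-similar solution to nonuniqueness, including the use of a small growth exponent, is due to Jia and \v{S}ver\'ak \cite{JiSv15}. Albritton, Bru\'e, and Colombo \cite{ABC22} carried it out for the forced Navier--Stokes equations, and we borrow their idea of treating the similarity drift as a perturbation of an unstable steady state. The method has been adapted to forced stochastic fluids \cite{BJLZ23,HZZ23} and to unbounded data for the Keller--Segel system \cite{LuPa26}. Extending local stochastic solutions by concatenation to disprove uniqueness in law follows \cite{HZZ19}. The main new ingredient here is the instability \eqref{1.disp}.

Section \ref{sec.main} contains the assumptions and results. The linearized operators are studied in Section \ref{sec.op}, and the unstable profiles are constructed in Section \ref{sec.prof}. Sections \ref{sec.non} and \ref{sec.two} are devoted to the proofs of Theorems \ref{thm.non} and \ref{thm.two}. Section \ref{sec.disc} comments on the noise and on weak--strong uniqueness. Two technical proofs are postponed to Appendix \ref{sec.app}.

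\section{Notation and main results}\label{sec.main}

\subsection{Notation and stochastic framework}

We set $I=(-1,1)$ and use the same symbols for spaces of scalar and of vector-valued functions. The space $H^m_N(\dom)$ consists of the $H^m(\dom)$ functions with vanishing normal derivative. The letters $C$ and $c_0$ denote positive constants that may change at each occurrence. A matrix is \emph{positive stable} if its eigenvalues have positive real parts.

We are given a probability space with a complete right-continuous filtration and independent cylindrical Wiener processes $W_1,\ldots,W_n$ on a separable Hilbert space $\mathfrak U$ with orthonormal basis $(e_k)$. We write $\mathcal L_2$ for the Hilbert--Schmidt operators from $\mathfrak U$ to $L^2(\dom)$. The time horizon $T^*>0$ is fixed.

\subsection{Assumptions}

In (A2), the vectors $u_-,u_+\in(0,\infty)^n$ are those provided by Theorem \ref{thm.non}.

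\begin{itemize}
\item[(A1)] Domain: $\dom=I$ if $d=1$, and $\dom=I\times\dom'$ with a bounded Lipschitz domain $\dom'\subset\R^{d-1}$ if $d\ge2$.

\item[(A2)] Initial datum: $u^0$ is deterministic and depends only on $x_1$. It is smooth with positive components on $[-1,0)\cup(0,1]$, constant near $x_1=\pm1$, and equal to $u_\pm$ for small $\pm x_1>0$.

\item[(A3)] Coefficients: $a_{i0}>0$ and $a_{ij}\ge0$ for $i,j=1,\ldots,n$.

\item[(A4)] Noise: The maps $\sigma_{ij}:L^2(\dom;\R^n)\to\mathcal L_2$ are Lipschitz continuous. If $d\ge2$ and $u$ depends only on $x_1$, then so does $\sigma_{ij}(u)e_k$.

\item[(A5)] Entropy structure: Condition \eqref{1.db} holds, $a_{ii}>0$ for all $i$, and for all bounded positive $u$ and $t\le T^*$,
\begin{align*}
  \bigg\{\int_0^t\sum_{i,j,k}\bigg(\int_\dom\log u_i\,\sigma_{ij}(u)e_k\dd x\bigg)^2\dd s\bigg\}^{1/2}
  &+\int_0^t\sum_{i,j,k}\int_\dom\frac{(\sigma_{ij}(u)e_k)^2}{u_i}\dd x\dd s\\
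  &\le C\bigg(1+\int_0^t\int_\dom h(u)\dd x\dd s\bigg).
\end{align*}
\end{itemize}

\begin{remark}[Discussion of the assumptions]\rm
For $d=1$ and any choice of $u_\pm$, the data in (A2) are dense among the nonnegative functions in $L^2(I)$, and (A4) is the Lipschitz assumption of \cite{BHJ22}. Assumption (A5) is used only to continue solutions globally. Under (A3), the matrix $A(u)$ is positive stable for $u\in(0,\infty)^n$. Indeed,
$$
  \big(\diag(u)^{-1}A(u)\diag(u)\big)_{ij}=\delta_{ij}\Big(a_{i0}+\sum_{k=1}^na_{ik}u_k\Big)+a_{ij}u_j
$$
is strictly diagonally dominant with positive diagonal.
\end{remark}

\subsection{Main results}

Fix an integer $m>d/2+1$. The weak form of \eqref{1.eq}--\eqref{1.bic} is, for all $\phi\in H_N^m(\dom)$,
\begin{equation}\label{2.weak}
  \langle u_i(t),\phi\rangle=\langle u_i^0,\phi\rangle-\int_0^t\int_\dom\na P_i(u)\cdot\na\phi\,\dd x\dd s
  +\sum_{j=1}^n\Big\langle\int_0^t\sigma_{ij}(u)\dd W_j,\phi\Big\rangle .
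\end{equation}

\begin{definition}[Solutions]\label{def.sol}
A \emph{martingale solution}, as in \cite{BHJ22}, consists of a stochastic basis, Wiener processes $W_j$, and a nonnegative adapted process $u$ with paths in $C^0([0,T^*];H_N^m(\dom)')\cap L^2(0,T^*;H^1(\dom))$ that satisfies \eqref{2.weak}.

A \emph{local strong solution} $(u,\tau)$ is defined on a prescribed basis with prescribed $W_j$. Here $\tau$ is an a.s.\ positive stopping time, and $u$ is a nonnegative adapted process with paths in $C^0([0,\tau];L^2(\dom))\cap L^2(0,\tau;H^1(\dom))$ that satisfies \eqref{2.weak} for $t\le\tau$.
\end{definition}

Let $a^\eps$ be the coefficients of \eqref{1.model}, supplemented by decoupled heat equations if $n>3$:
$$
  a^\eps_{30}=\eps,\quad a^\eps_{i0}=1\ \ (i\neq3),\quad a^\eps_{12}=a^\eps_{21}=a^\eps_{13}=1,\quad a^\eps_{ij}=0\ \mbox{ otherwise}.
$$

\begin{theorem}[Nonuniqueness]\label{thm.non}
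Let $n\ge3$. There exist $\eps>0$ and a neighborhood $\mathcal N$ of $a^\eps$, relative to the coefficients satisfying (A3), such that for every $a\in\mathcal N$ there are $u_\pm\in(0,\infty)^n$ with the following property.

Under Assumptions (A1), (A2), and (A4), and on every stochastic basis, there are local strong solutions $(u^c,\tau_c)$, $c\in[0,1]$, to \eqref{1.eq}--\eqref{1.P}, all with initial datum $u^0$, such that:
\begin{itemize}
\item[\rm(i)] $C^{-1}\le u_i^c\le C$ with a deterministic constant $C$. Almost surely, $u^c$ is continuous on $(0,\tau_c]\times\overline\dom$ and belongs to $L^q(0,\tau_c;H^1(\dom))$ for all $q<4$.
\item[\rm(ii)] There are pairwise disjoint Borel sets $\mathcal E_c\subset L^2(0,T^*;L^2(\dom))$ such that $u^c(\cdot\wedge\tau_c)\in\mathcal E_c$ a.s. Membership in $\mathcal E_c$ depends only on the path near $t=0$.
\item[\rm(iii)] If \eqref{1.db} holds, then $u=u^c$ satisfies on $[0,\tau_c]$ the entropy identity
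\begin{align*}
  \dd\int_\dom h(u)\dd x&+\int_\dom\na u:h''(u)A(u)\na u\,\dd x\dd t\\
  &=\sum_{i,j}\pi_i\big\langle\log u_i,\sigma_{ij}(u)\dd W_j\big\rangle
  +\frac12\sum_{i,j,k}\int_\dom\frac{\pi_i}{u_i}(\sigma_{ij}(u)e_k)^2\dd x\dd t .
\end{align*}
\item[\rm(iv)] If $\sigma=0$, the solutions are deterministic and $\tau_c$ can be chosen independently of $c$.
\end{itemize}
\end{theorem}

The set $\mathcal N$ contains strictly positive coefficients in detailed balance. To see this, let $\delta>0$ be small, $\pi_3=1/\delta$, and $\pi_i=1$ for $i\ne3$. Keep $a_{i0}=a^\eps_{i0}$ and put $a_{ij}=s_{ij}/\pi_i$, where $(s_{ij})$ is symmetric with $s_{12}=s_{13}=1$ and all remaining entries equal to $\delta$. Taking $s_{ii}=0$ instead gives examples without self-diffusion.

\begin{corollary}[Nonuniqueness in law]\label{coro.law}
In the situation of Theorem \ref{thm.non}, let also (A5) hold. Then there is a continuum of martingale solutions on $[0,T^*]$ with initial datum $u^0$. Their laws are mutually singular, even after restriction to an arbitrarily short interval $(0,\delta)$.
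\end{corollary}

In these examples, $a_{10}=a_{20}$. The next result shows that the third species is then indispensable.

\begin{theorem}[Uniqueness for two species]\label{thm.two}
Let $n=2$ and $\dom=I$, let (A4) hold, and let all coefficients be positive with
\begin{equation}\label{2.two}
  (a_{10}+a_{20})^2<4a_{10}a_{20}\Big(1+\frac{2a_{11}}{a_{21}}\Big)\Big(1+\frac{2a_{22}}{a_{12}}\Big).
\end{equation}
Then two martingale solutions on the same basis, with the same Wiener processes and the same initial datum in $L^2(I)$, coincide.
\end{theorem}

\begin{remark}[Regularity and reaction terms]\rm
For $\sigma=0$, the solutions of Theorem \ref{thm.non} are locally H\"older continuous for $t>0$, so linear Schauder theory shows that they are classical there. Locally Lipschitz reaction terms $f(u)$, such as Lotka--Volterra terms, can be included in Theorem \ref{thm.non}, with the corresponding term in (iii). One truncates $f$ outside the range of the solutions and adds it to $g$ in \eqref{5.Y}.
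\end{remark}

\section{Operator setup}\label{sec.op}

We use the following standard facts on linear systems. Let $\bB(t,x)$ be a smooth matrix function on $[t_0,t_1]\times\R$ with bounded derivatives and with values in a compact set of positive stable matrices. Let $k\in\{0,1\}$ and $f\in L^8(t_0,t_1;H^{k-2}(\R))$. Then
\begin{equation}\label{3.lin}
  \pa_tz=\pa_{xx}(\bB z)+f
\end{equation}
has a unique solution with $z(t_0)=0$ and
\begin{equation}\label{3.mr}
  \|z\|_{L^8(t_0,t_1;H^k)}+\|\pa_tz\|_{L^8(t_0,t_1;H^{k-2})}\le C\|f\|_{L^8(t_0,t_1;H^{k-2})}.
\end{equation}
For $f=0$ and $z(t_0)\in L^2$, there is a unique solution, and $\|z(t_1)\|_{H^2}\le C\|z(t_0)\|_{L^2}$. The constants depend only on $t_1-t_0$, the compact set, and the bounds for $\bB$. The same holds for periodic functions. These facts follow because, for fixed $t$, the operator is normally elliptic and generates an analytic semigroup on the Hilbert space $H^{k-2}$ with domain $H^k$; see \cite{deS64,PrSc01}.

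\subsection{Definition of the growth exponent}

Let $\mathcal A$ be the class of smooth real matrix functions $\bA$ on $\R$ that take values in a compact set of positive stable matrices and for which $\bA'$ is a Schwartz function. For $\bA\in\mathcal A$, consider complex-valued solutions to
\begin{equation}\label{3.ss}
  \pa_tz=\pa_{xx}\big(\bA(x/\sqrt t)z\big)\quad\mbox{in }\R,
\end{equation}
and define $S(t)$ on $L^2(\R)$ by $S(t)z(1)=z(t,\sqrt t\,\cdot)$ for $t\ge1$. By scale invariance, $S(tt')=S(t)S(t')$, so $S(e^s)$ is a strongly continuous semigroup in $s$. Its growth bound
$$
  \omega(\bA)=\lim_{t\to\infty}\frac{\log\|S(t)\|}{\log t}
$$
is the \emph{growth exponent} of $\bA$. The spectral radius of $S(t)$ equals $t^{\omega(\bA)}$.

To compare \eqref{3.ss} with an autonomous problem, let $\eps\in[0,1]$, solve
\begin{equation}\label{3.eps}
  \pa_tz=\pa_{xx}\big(\bA(x/\sqrt{1+\eps t})z\big),\quad 0<t<1,
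\end{equation}
and set $M(\bA,\eps)z(0)=z(1,\sqrt{1+\eps}\,\cdot)$. For $\eps>0$, the substitution $(t,x)\mapsto(1+\eps t,\sqrt\eps x)$ shows that $M(\bA,\eps)$ is similar to the operator $S(1+\eps)$ associated with $\bA(\cdot/\sqrt\eps)$. Its spectral radius is therefore
\begin{equation}\label{3.rad}
  \operatorname{spr}M(\bA,\eps)=(1+\eps)^{\omega(\bA(\cdot/\sqrt\eps))}.
\end{equation}

\begin{lemma}[Operator $M$]\label{lem.M}
Let $\bA\in\mathcal A$, $\eps\in[0,1]$, and $M=M(\bA,\eps)$. Outside the closed unit disc, the spectrum of $M$ consists of isolated eigenvalues of finite multiplicity. If $\bA_k\in\mathcal A$, $\bA_k\to\bA$ in $W^{1,\infty}(\R)$, and $\eps_k\to\eps$ in $[0,1]$, then
$$
  \max\{1,\operatorname{spr}M(\bA_k,\eps_k)\}\to\max\{1,\operatorname{spr}M\}.
$$
\end{lemma}

\begin{proof}
Put $M_k=M(\bA_k,\eps_k)$ and $\phi_k=\sqrt{1+\eps_kt}$. The matrix
$$
  H(\xi)=2\int_0^\infty e^{-s\bA(\xi)^T}e^{-s\bA(\xi)}\dd s
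$$
is symmetric, bounded, and uniformly positive definite. It satisfies $H\bA+\bA^TH=2\,\mathrm{Id}$ and $|H'|\le C|\bA'|$. We equip $L^2(\R)$ with the norm $\|z\|_H^2=\int\bar z\cdot Hz\,\dd x$.

Let $z$ solve \eqref{3.eps} for $(\bA_k,\eps_k)$. Testing with $H(x/\phi_k)\bar z$ and using Young's inequality gives, for large $k$,
\begin{equation}\label{3.en}
  \frac{\dd}{\dd t}\int_\R\bar z\cdot H(x/\phi_k)z\,\dd x+\int_\R|\pa_xz|^2\dd x
  \le\int_\R\big(\varrho(x/\phi_k)+\delta_k\big)|z|^2\dd x,
\end{equation}
where $\varrho(\xi)=C(1+|\xi|)|\bA'(\xi)|$ and $\delta_k\to0$. Thus bounded data give solutions that are bounded in $L^2(0,1;H^1)\cap H^1(0,1;H^{-1})$. The same estimate for differences shows that $M_k\to M$ strongly.

If the data converge weakly to zero, so do the solutions, by uniqueness for the limit equation. By the Aubin--Lions lemma, they converge strongly in $L^2(0,1;L^2_{\rm loc})$. Since $\varrho$ vanishes at infinity, the time integral of the right-hand side of \eqref{3.en} tends to zero. The final dilation does not increase the weighted norm. Hence
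\begin{equation}\label{3.weak}
  z_k\rightharpoonup0\quad\Longrightarrow\quad M_kz_k\rightharpoonup0,\quad
  \limsup\|M_kz_k\|_H\le\limsup\|z_k\|_H .
\end{equation}
This has the following consequence.
\begin{itemize}
\item[$(*)$] If $\mu_k\to\mu$, $|\mu|>1$, $\|z_k\|_H=1$, and $(\mu_k-M_k)z_k\to0$, then every weak limit point of $(z_k)$ is a nonzero eigenvector of $M$ for $\mu$.
\end{itemize}
Indeed, a weak limit point $z$ satisfies $Mz=\mu z$, and $z=0$ would contradict \eqref{3.weak}.

For $M_k=M$, property $(*)$ says that $\mu-M$ has closed range and a finite-dimensional kernel whenever $|\mu|>1$. It is invertible for large $|\mu|$, so the first claim follows from \cite[Section IV.5]{Kat76}.

Spectral values of maximal modulus are approximate eigenvalues. Hence $(*)$ gives $\limsup\operatorname{spr}M_k\le\max\{1,\operatorname{spr}M\}$. Conversely, let $Mz=\mu_0z$ with $z\ne0$ and $|\mu_0|>1$. Take a small closed disc around $\mu_0$ whose boundary contains no spectral value of $M$. Suppose that, along a subsequence, $M_k$ has no spectrum in this disc. By $(*)$, the resolvents of $M_k$ are uniformly bounded on the boundary. By the maximum principle, they are uniformly bounded at $\mu_0$. This contradicts $(\mu_0-M_k)z\to0$.
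\end{proof}

\begin{corollary}\label{coro.omega}\
\begin{itemize}
\item[\rm(a)] The function $\max\{0,\omega\}$ is continuous on $\mathcal A$ for the $W^{1,\infty}$ norm. It vanishes if $\bA$ is constant.
\item[\rm(b)] If $\omega(\bA)>0$, there are $\lambda\in\C$ with $\re\lambda=\omega(\bA)$ and $Z\in H^2(\R)$ with $\re Z\ne0$ such that $t^\lambda Z(x/\sqrt t)$ solves \eqref{3.ss} for $t>0$.
\item[\rm(c)] Let $\bA_\eps\to\bA_0$ in $W^{1,\infty}$ within $\mathcal A$ as $\eps\to0$. If $(\bA_0z)''=\lambda z$ for some $z\in H^2(\R)\setminus\{0\}$ and $\re\lambda>0$, then $\omega(\bA_\eps(\cdot/\sqrt\eps))>0$ for small $\eps>0$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), use Lemma \ref{lem.M} with $\eps=1$, and note that $\varrho=0$ in \eqref{3.en} if $\bA$ is constant.

For (b), the operator $S(2)=M(\bA,1)$ has an eigenvalue of modulus $2^{\omega(\bA)}$. Its eigenspace is finite-dimensional and invariant under the semigroup, so it contains $Z\neq 0$ with $S(t)Z=t^\lambda Z$. Parabolic smoothing gives $Z\in H^2$, scale invariance extends the solution to all $t>0$, and we may multiply $Z$ by a complex number.

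For (c), we have $M(\bA_0,0)z=e^\lambda z$, and the claim follows from Lemma \ref{lem.M} and \eqref{3.rad}.
\end{proof}

\subsection{Weighted estimates}

For $\gamma>0$, $T\le1$, and $k\in\mathbb Z$, we define
$$
  |z|_{k,t}=\|z(\sqrt t\,\cdot)\|_{H^k(\R)},\qquad
  \|z\|_{X_k}^8=\int_0^T\big(t^{-\gamma}|z(t)|_{k,t}\big)^8\frac{\dd t}{t}.
$$
In particular,
$$
  |z|_{0,t}=t^{-1/4}\|z\|_{L^2},\qquad |z|_{1,t}=t^{-1/4}\big(\|z\|_{L^2}^2+t\|\pa_xz\|_{L^2}^2\big)^{1/2}.
$$
These two formulas also define $X_0$ and $X_1$ for functions on $I$. The next lemma is proved in Appendix \ref{sec.app}.

\begin{lemma}\label{lem.line}
Let $\bA\in\mathcal A$. Let either $\bB(t,x)=\bA(x/\sqrt t)$ and $\gamma>\max\{0,\omega(\bA)\}$, or $\bB(t,x)=\bA(x)$ and $\gamma>0$. If $z$ solves \eqref{3.lin} on $(0,T)\times\R$ and vanishes for small $t$, then
$$
  \|z\|_{X_k}\le C\|tf\|_{X_{k-2}}\quad(k=0,1),\qquad
  \sup_{0<t\le T}t^{-\gamma}\|z(t)\|_{L^\infty}\le C\|tf\|_{X_{-1}},
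$$
where $C$ does not depend on $T\le1$.
\end{lemma}

\section{Existence of unstable self-similar solutions}\label{sec.prof}

\subsection{The frozen problem}

We first regard the third density in \eqref{1.model} as a given function $b$. For $v\in(0,\infty)^2$, put
$$
  \Pi(v,b)=\big(v_1(1+v_2+b),\,v_2(1+v_1)\big),\qquad
  \mathsf A(v,b)=\pa_v\Pi=\begin{pmatrix}1+b+v_2&v_1\\ v_2&1+v_1\end{pmatrix}.
$$
Let $\Gamma=(1+\sqrt2)e^4$. For a large parameter $N$, we choose
$$
  b(s)=\frac1N+\Gamma^2N^2\Phi(s),\qquad \Phi(s)=\frac1{\sqrt{4\pi}}\int_{-\infty}^se^{-y^2/4}\dd y,
$$
so that $b''+sb'/2=0$. The equation $\Pi(v,b)=p_*:=(N^4/4,N^4/4)$ is solved by $v=(w,Dw)$, where
$$
  D=1+b,\qquad r=\sqrt{1+N^4/D},\qquad w=\frac{r-1}{2}.
$$
This is a steady state of the first two equations in \eqref{1.model} with $u_3=b$. Its diffusion matrix is
$$
  \bA_0(s)=\begin{pmatrix}D(1+w)&w\\ Dw&1+w\end{pmatrix}.
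$$
It has determinant $Dr$ and two positive eigenvalues, and $\bA_0\in\mathcal A$.

\begin{proposition}[Instability]\label{prop.frozen}
If $N$ is sufficiently large, there are $\lambda\in\C$ with $\re\lambda>0$ and $z\in H^2(\R;\C^2)\setminus\{0\}$ such that $(\bA_0z)''=\lambda z$.
\end{proposition}

\begin{proof}
\emph{Step 1: Change of variables.} Set $s=Lx$ with $L=\sqrt{8\log N}$, and write $L^2\lambda=\kappa^2$ with $\re\kappa>0$. Primes now denote derivatives in $x$, and $\kappa$ ranges over a compact subset of the right half-plane. Define
$$
  q=(\bA_0z)_1,\qquad y=N\big((\bA_0z)_1-(\bA_0z)_2\big)=N(Dz_1-z_2).
$$
Then $q=Drz_1-wy/N$. Consequently, $Nz_1=\beta_1q+\beta_2y$ and $N(z_1-z_2)=-\beta_3q+\beta_4y$ with
$$
  \beta_1=\frac N{Dr},\quad \beta_2=\frac1{2D}\Big(1-\frac1r\Big),\quad
  \beta_3=\frac Nr\Big(1-\frac1D\Big),\quad \beta_4=\frac12\Big(1+\frac1r\Big)+\beta_2 .
$$
With $j=Nq'$, the eigenvalue problem becomes
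\begin{equation}\label{4.ode}
  q'=\frac jN,\qquad j'=\kappa^2(\beta_1q+\beta_2y),\qquad y''=\kappa^2(-\beta_3q+\beta_4y).
\end{equation}
We write it as $\mathbf y'=\mathsf M(x)\mathbf y$ for $\mathbf y=(q,y,j,y')$.

\emph{Step 2: Limit of the coefficients.} We have $1\le D\le CN^2$, $r\ge N^2/\sqrt D$, and $|\pa_D\log r|\le1/(2D)$. Thus the $\beta_i$ are bounded and Lipschitz continuous functions of $D$, uniformly in $N$. In particular, $|\mathsf M|\le K$ with $K$ independent of $N$.

For $x<0$, we have $\Phi(Lx)\le N^{-2x^2}$ and $\Phi(Lx)=N^{-2x^2+o(1)}$ as $N\to\infty$. Hence $D\to1$ for $x<-1$. For $-1<x<0$, we have $D\to\infty$ and $D/N^2\to0$. For $x>0$, we have $D/N^2\to\Gamma^2$. Therefore
\begin{equation}\label{4.beta}
  (\beta_1,\beta_2,\beta_3,\beta_4)\to
  \begin{cases}(0,\frac12,0,1)&\mbox{if }x<-1,\\ (0,0,0,\frac12)&\mbox{if }-1<x<0,\\ (0,0,\Gamma,\frac12)&\mbox{if }x>0.\end{cases}
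\end{equation}
Denoting values at $x=\pm\infty$ by a subscript $\pm$, we also obtain
\begin{equation}\label{4.tail}
  |\mathsf M(x)-\mathsf M_\pm|\le CN^{2-2x^2}\quad\mbox{for }\pm x\ge2 .
\end{equation}

\emph{Step 3: Decaying solutions.} System \eqref{4.ode} is equivalent to $(q,y)''=\kappa^2\mathsf B(q,y)$, where
$$
  \mathsf B=\begin{pmatrix}\beta_1/N&\beta_2/N\\-\beta_3&\beta_4\end{pmatrix}
$$
is similar to $\bA_0^{-1}$. Let $\delta=\sqrt{\det\mathsf B}=(Dr)^{-1/2}$. By the Cayley--Hamilton theorem, the square root of $\mathsf B$ with positive eigenvalues is $(\mathsf B+\delta\,\mathrm{Id})/\sqrt{\operatorname{tr}\mathsf B+2\delta}$. Hence the solutions to $\mathbf y'=\mathsf M_\pm\mathbf y$ satisfying $(j,y')=\mp\kappa\,\mathsf C_\pm(q,y)$ decay exponentially as $x\to\pm\infty$, where
$$
  \mathsf C=\diag(N,1)\,\mathsf B^{1/2}=\frac1{\sqrt{\operatorname{tr}\mathsf B+2\delta}}
  \begin{pmatrix}\beta_1+N\delta&\beta_2\\-\beta_3&\beta_4+\delta\end{pmatrix}.
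$$
Since $(Dr)_-/N^2\to1$ and $(Dr)_+/N^3\to\Gamma$, we find that
\begin{equation}\label{4.C}
  \mathsf C_-\to\begin{pmatrix}1&1/2\\0&1\end{pmatrix},\qquad
  \mathsf C_+\to\sqrt2\begin{pmatrix}0&0\\-\Gamma&1/2\end{pmatrix}.
\end{equation}

For a standard basis vector $v$ of $\C^2$, put $\mathbf v=(v,-\kappa\mathsf C_+v)$ and consider
$$
  \mathbf y(x)=e^{(x-2)\mathsf M_+}\mathbf v-\int_x^\infty e^{(x-\xi)\mathsf M_+}\big(\mathsf M(\xi)-\mathsf M_+\big)\mathbf y(\xi)\dd\xi,\quad x\ge2 .
$$
In the norm $\sup_{x\ge2}e^{-Kx}|\mathbf y(x)|$, estimate \eqref{4.tail} bounds the integral operator by
$$
  C\int_2^\infty e^{2K\xi}N^{2-2\xi^2}\dd\xi\to0\quad\mbox{as }N\to\infty.
$$
The Neumann series thus yields a solution to \eqref{4.ode} that is holomorphic in $\kappa$ and satisfies $\mathbf y(2)=\mathbf v+o(1)$. For fixed $N$, it decays exponentially as $x\to\infty$, because the integral term decays faster than any exponential.

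We obtain two independent solutions that decay at $+\infty$. In the same way, we obtain two that decay at $-\infty$, with values $(v,\kappa\mathsf C_-v)+o(1)$ at $x=-2$. Let $E_N(\kappa)$ be the determinant of these four solutions at $x=0$. Every zero of $E_N$ gives a nontrivial solution to \eqref{4.ode} that decays exponentially in both directions.

\emph{Step 4: The limit problem.} By \eqref{4.beta}, the matrices $\mathsf M$ converge in $L^1(-2,2)$. Together with \eqref{4.C}, this shows that $E_N$ converges locally uniformly to a holomorphic function $E_\infty$. We have $E_\infty(\kappa)=0$ if and only if the problem
\begin{gather*}
  q'=0,\quad j'=\kappa^2\beta_2y,\quad y''=\kappa^2(\beta_4y-\beta_3q)\quad\mbox{in }(-2,2),\\
  j=\kappa(q+y/2),\ \ y'=\kappa y\ \mbox{ at }x=-2,\qquad
  j=0,\ \ y+\sqrt2\,y'/\kappa=2\Gamma q\ \mbox{ at }x=2,
\end{gather*}
with the limit coefficients \eqref{4.beta}, has a nontrivial solution.

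On $[-2,-1]$, the left boundary conditions give $y=y_0e^{\kappa(x+1)}$ and $j=\kappa(q+y/2)$. Since $j$ is constant on $[-1,2]$, the condition $j(2)=0$ means that $q=-y_0/2$. The function $\Theta=y+\sqrt2\,y'/\kappa$ satisfies $\Theta(-1)=(1+\sqrt2)y_0$ and
$$
  \Theta'=\frac\kappa{\sqrt2}\Theta\ \mbox{ in }(-1,0),\qquad
  \Theta'=\frac\kappa{\sqrt2}(\Theta-2\Gamma q)\ \mbox{ in }(0,2).
$$
The last boundary condition is therefore equivalent to $\Theta(0)=2\Gamma q$, that is, to $(1+\sqrt2)e^{\kappa/\sqrt2}y_0=-\Gamma y_0$. If $y_0=0$, the solution is trivial.

Thus the zeros of $E_\infty$ are exactly the roots of \eqref{1.disp} in the right half-plane. They are isolated, and one of them is
$$
  \kappa_*=\sqrt2\,(4+\mathrm i\pi),\qquad \re\kappa_*^2=2(16-\pi^2)>0 .
$$
By Hurwitz's theorem, $E_N$ has a zero $\kappa_N\to\kappa_*$. Then $\lambda=\kappa_N^2/L^2$ has positive real part for large $N$.
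\end{proof}

From now on, $N$ is fixed such that Proposition \ref{prop.frozen} holds.

\subsection{Self-similar profiles}

A positive function $U(x/\sqrt t)$ solves $\pa_tu=\pa_{xx}P(u)$ if and only if $U$ and $J=P(U)'$ satisfy
\begin{equation}\label{4.prof}
  U'=A(U)^{-1}J,\qquad J'=-\frac\xi2A(U)^{-1}J,\qquad \xi\in\R .
\end{equation}
We call $U$ a \emph{profile} if $(U,J)$ solves \eqref{4.prof} on $\R$, $U$ has positive components, and $(U,J)\to(u_\pm,0)$ as $\xi\to\pm\infty$ for some $u_\pm\in(0,\infty)^n$. We prescribe $(U(0),J(0))$ and let the limits $u_\pm$ be determined by these values. The following lemma is proved in Appendix \ref{sec.app}.

\begin{lemma}[Persistence of profiles]\label{lem.pers}
All derivatives of a profile are $O(e^{-c_0\xi^2})$. In particular, $A(U)\in\mathcal A$. The set of triples $(a,U(0),J(0))$, with $a$ as in (A3), that generate a profile is relatively open. On this set, $A(U)\in W^{1,\infty}(\R)$ depends continuously on the triple.
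\end{lemma}

\begin{proposition}[Weakly unstable profiles]\label{prop.prof}
There are $\eps>0$ and a neighborhood $\mathcal N$ of $a^\eps$ such that every $a\in\mathcal N$ admits a profile $U$ with $0<\omega(A(U))<1/8$.
\end{proposition}

\begin{proof}
\emph{Step 1: A path of profiles for $a^\eps$.} For $\theta\in[0,1]$, set
$$
  U_3(\xi)=1-\theta+\theta\,b(\xi/\sqrt\eps),\qquad U_i=1\quad(i\ge4).
$$
These functions solve the equations for the species $i\ge3$. The values of $U_3$ lie in a compact interval $\mathcal K\subset(0,\infty)$ that does not depend on $\theta$ or $\eps$.

By the implicit function theorem, there are $\rho_0\in(0,1)$ and a smooth function $\Psi(p,\beta)$ with positive components, defined for $|p-p_*|\le\rho_0$ and $\beta\in\mathcal K$, such that $\Pi(\Psi(p,\beta),\beta)=p$. We write $(U_1,U_2)=\Psi(p,U_3)$ and $\mathsf A=\mathsf A(U_1,U_2,U_3)$. The first two equations become
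$$
  p'=j,\qquad j'=-\frac\xi2\big(\mathsf A^{-1}j+\pa_\beta\Psi\,U_3'\big),
$$
and we solve them with $p(0)=p_*$, $j(0)=0$.

Let $H=\diag(1/U_1,1/U_2)$. The matrix $H\mathsf A$ is symmetric and positive definite, and hence so is $H\mathsf A^{-1}=H(H\mathsf A)^{-1}H$. Moreover, $|H'|\le C(|j|+|U_3'|)$. For $\xi\ge0$, and as long as $\int_0^\xi|j|\le\rho_0$, the function $e=(j\cdot Hj)^{1/2}$ therefore satisfies
$$
  e'\le\big(-2c_0\xi+C|j|+C|U_3'|\big)e+C\xi|U_3'| .
$$
Since $|U_3'|\le C\eps^{-1/2}e^{-\xi^2/(4\eps)}$, Gronwall's lemma gives, for small $\eps$,
\begin{equation}\label{4.j}
  |j(\xi)|\le Ce^{-c_0\xi^2}\int_0^\infty e^{c_0s^2}s|U_3'(s)|\dd s\le C\sqrt\eps\,e^{-c_0\xi^2}.
\end{equation}
The constants are independent of $\theta$ and $\eps$. For small $\eps$, the bound $\int_0^\xi|j|\le\rho_0$ is thus never attained, and \eqref{4.j} holds for all $\xi\ge0$. The case $\xi\le0$ is the same. We obtain profiles $U^\theta$ whose initial values $(U^\theta(0),J^\theta(0))$ are continuous in $\theta$, and $J^0(0)=0$.

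\emph{Step 2: Instability for $\theta=1$.} Define
$$
  \bA_\eps(s)=\mathsf A\big(\Psi(p(\sqrt\eps s),b(s)),b(s)\big).
$$
By \eqref{4.j}, $\bA_\eps\to\bA_0$ in $W^{1,\infty}(\R)$ as $\eps\to0$. Proposition \ref{prop.frozen} and Corollary \ref{coro.omega}(c) allow us to fix $\eps$ such that $\omega(\bA_\eps(\cdot/\sqrt\eps))>0$.

The matrix $A(U^1)$ is block upper triangular, with upper left block $\bA_\eps(\cdot/\sqrt\eps)$. Hence the subspace $\{z_3=\cdots=z_n=0\}$ is invariant under \eqref{3.ss}, and $\omega(A(U^1))>0$.

\emph{Step 3: Perturbation and choice of $\theta$.} By Lemma \ref{lem.pers} and the compactness of $[0,1]$, there is a neighborhood $\mathcal N$ of $a^\eps$ such that, for $a\in\mathcal N$ and all $\theta$, the initial values $(U^\theta(0),J^\theta(0))$ generate a profile $U^{a,\theta}$. By Corollary \ref{coro.omega}(a), the function
$$
  (a,\theta)\mapsto\max\{0,\omega(A(U^{a,\theta}))\}
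$$
is continuous. After shrinking $\mathcal N$, it is positive at $\theta=1$. It vanishes at $\theta=0$, because $U^{a,0}$ is constant. For each $a\in\mathcal N$, it thus takes a value in $(0,1/8)$.
\end{proof}

\section{Proof of Theorem \ref{thm.non}}\label{sec.non}

By (A4), a solution on $I$ is a solution on $I\times\dom'$ that depends only on $x_1$. We may therefore assume that $d=1$.

Fix $a\in\mathcal N$ and a profile $U$ from Proposition \ref{prop.prof}. Let $u_\pm$ be its limits and $\omega=\omega(A(U))$. Take $\lambda$ and $Z$ from Corollary \ref{coro.omega}(b), and choose
$$
  \omega<\gamma<\min\{2\omega,1/8\}.
$$
Let $\rho\in(0,1/4)$ be such that $u^0=u_\pm$ for $0<\pm x<2\rho$. Let $\chi\in C_c^\infty(-2\rho,2\rho)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-\rho,\rho]$. We define
\begin{gather*}
  \bar u=(1-\chi)u^0+\chi\,U(x/\sqrt t),\qquad \bar A=A(\bar u),\\
  \ell_c=\chi\,\ell_c^*,\qquad \ell_c^*=c\,\re\big(t^\lambda Z(x/\sqrt t)\big),\qquad c\in[0,1].
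\end{gather*}
The components of $\bar u$ are bounded above and away from zero. Since $\sqrt t\,|\pa_x\bar A|\le C$, multiplication by $\bar A$ is bounded on $X_0$ and $X_1$. Since $Z\in H^2\subset W^{1,\infty}$,
\begin{equation}\label{5.ell}
  |\ell_c|_{1,t}+\|\ell_c\|_{L^\infty}+\sqrt t\,\|\pa_x\ell_c\|_{L^\infty}\le Ct^\omega .
\end{equation}
Below, constants do not depend on $c$, on $T\le1$, or on the cutoff level $\eta$ introduced in Section \ref{sec.fix}.

\subsection{Uniform estimates}

We extend functions on $I$ to $\R$ by even reflection at $\pm1$ and 4-periodicity. The no-flux problem then becomes a periodic one.

\begin{lemma}\label{lem.G}
For small $T$, there is a linear operator $\mathcal G$, bounded on $X_0$ and on $X_1$ uniformly in $T$, such that $z=\mathcal GF$ solves
\begin{equation}\label{5.G}
  \pa_tz=\pa_{xx}(\bar Az+F)\quad\mbox{in }I,\qquad z(0)=0,
\end{equation}
with no-flux boundary conditions. The restriction of $z$ to $(0,t)$ depends only on that of $F$. If $F\in X_1$, then $z$ is continuous on $[0,T]\times\overline I$ and $\|z(t)\|_{L^\infty}\le Ct^\gamma\|F\|_{X_1}$.
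\end{lemma}

\begin{proof}
Functions $F$ that vanish for small $t$ are dense in $X_k$. For such $F$, let $z$ be the solution given by \eqref{3.mr} that vanishes for small $t$. It is enough to prove the estimates for this $z$.

Choose $\chi_1\in C_c^\infty(\{\rho/2<|x|<3/2\})$ with $\chi_1=1$ for $\rho\le|x|\le1$. Let $\hat u$ be a smooth positive function on $\R$ that is constant for large $|x|$ and equals the reflected $u^0$ on the support of $\chi_1$. Consider the two pairs
$$
  (\psi,\bB)=\big(\chi,A(U(x/\sqrt t))\big),\qquad (\psi,\bB)=\big(\chi_1,A(\hat u(x))\big).
$$
In both cases, Lemma \ref{lem.pers} shows that $\psi(\bar A-\bB)$ and its $x$-derivative are $O(e^{-c_0/t})$. With $G=\bar Az+F$, we have on $\R$
$$
  \pa_t(\psi z)-\pa_{xx}(\bB\psi z)=f:=\pa_{xx}\big(\psi(\bar A-\bB)z+\psi F\big)-2\pa_x(\psi'G)+\psi''G .
$$
By scaling, $\|t\,\pa_x^l\varphi\|_{X_{k-2}}\le T^{1-l/2}\|\varphi\|_{X_k}$ for $l=0,1,2$. Consequently,
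$$
  \|tf\|_{X_{k-2}}\le C\|F\|_{X_k}+C\sqrt T\|z\|_{X_k}.
$$
At each point of $I$, one of the two cutoffs equals one. Lemma \ref{lem.line} therefore gives $\|z\|_{X_k}\le C\|F\|_{X_k}+C\sqrt T\|z\|_{X_k}$, and the last term can be absorbed for small $T$. The $L^\infty$ bound follows from the second estimate in Lemma \ref{lem.line}.
\end{proof}

Let $\Delta$ be the Neumann Laplacian on $I$. For progressively measurable $g$ and $G$, set
\begin{gather*}
  Y(t)=\int_0^te^{(t-s)\Delta}g(s)\dd s+\int_0^te^{(t-s)\Delta}G(s)\dd W(s),\\
  K^8=\E\int_0^T\big(\|g\|_{H^1(I)'}^8+\|G\|_{\mathcal L_2}^8\big)\dd t .
\end{gather*}

\begin{lemma}\label{lem.Y}
If $K<\infty$, then $Y$ is a.s.\ continuous on $[0,T]\times\overline I$, $Y(0)=0$, and
$$
  \E\|Y\|_{X_1}^8+\E\sup_{t\le T}\|Y(t)\|_{L^\infty}^8\le CK^8 .
$$
\end{lemma}

\begin{proof}
Deterministic and stochastic maximal $L^8$-regularity \cite{deS64}, \cite[Theorems 1.1 and 1.2]{NVW12} state that $Y$ has continuous paths in the trace space $B^{3/4}_{2,8}(I)\subset C^0(\overline I)$ and that
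$$
  \E\int_0^T\|Y\|_{H^1}^8\dd t+\E\sup_{t\le T}\|Y(t)\|_{B^{3/4}_{2,8}}^8\le CK^8 .
$$
The energy estimate and the Burkholder--Davis--Gundy and H\"older inequalities give $\E\|Y(t)\|_{L^2}^8\le Ct^3K^8$. Since $\gamma<1/8$,
$$
  \E\|Y\|_{X_1}^8\le C\int_0^T\big(t^{-3-8\gamma}\E\|Y\|_{L^2}^8+t^{1-8\gamma}\E\|\pa_xY\|_{L^2}^8\big)\dd t\le CK^8 .\qedhere
$$
\end{proof}

\subsection{Fixed-point argument}\label{sec.fix}

We look for $u=\bar u+\ell_c+z$. As $P$ is quadratic,
$$
  P(\bar u+v)=P(\bar u)+\bar Av+R(v),\qquad R_i(v)=v_i\sum_{j=1}^na_{ij}v_j .
$$
For $\eta\in(0,1)$, put $R_\eta(v)=\vartheta(v/\eta)R(v)$, where $\vartheta\in C_c^\infty(\R^n)$ equals one on the unit ball. Then $|R_\eta(v)|\le C|v|^2$ and $|R_\eta'(v)|\le C\min\{|v|,\eta\}$. It follows that
\begin{align*}
  |R_\eta(\ell_c+z)|&\le C|\ell_c|^2+C\eta|z|,\\
  |\pa_xR_\eta(\ell_c+z)|&\le C\eta|\pa_xz|+C(|\ell_c|+|z|)|\pa_x\ell_c| .
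\end{align*}
Using \eqref{5.ell} and $2\omega>\gamma$, we conclude that
\begin{equation}\label{5.R}
\begin{aligned}
  \|R_\eta(\ell_c+z)\|_{X_1}&\le C+C(\eta+T^\omega)\|z\|_{X_1},\\
  \|R_\eta(\ell_c+z)-R_\eta(\ell_c+\tilde z)\|_{X_0}&\le C\eta\|z-\tilde z\|_{X_0}.
\end{aligned}
\end{equation}

Next, the residual
$$
  g=\pa_{xx}\big(P(\bar u)+\bar A\ell_c\big)-\pa_t(\bar u+\ell_c)
$$
is bounded in $H^1(I)'$, uniformly for $0<t\le1$. Indeed, $\pa_{xx}P(\bar u)-\pa_t\bar u$ vanishes for $|x|\le\rho$ and is bounded elsewhere. With $\bB=A(U(x/\sqrt t))$, the remaining part equals
$$
  \pa_{xx}\big(\chi(\bar A-\bB)\ell_c^*\big)+2\pa_x(\chi'\bB\ell_c^*)-\chi''\bB\ell_c^* .
$$
Here $\chi(\bar A-\bB)$ is exponentially small in $W^{1,\infty}$, while $\|\ell_c^*\|_{L^2}\le C$ and $\|\ell_c^*\|_{H^1}\le Ct^{-1/4}$.

We solve the truncated equation
\begin{equation}\label{5.z}
  \dd z=\big[\pa_{xx}\big(\bar Az+R_\eta(\ell_c+z)\big)+g\big]\dd t+\sigma(\bar u+\ell_c+z)\dd W,\qquad z(0)=0 .
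\end{equation}
Let $\mathbb X_k$ be the space of progressively measurable processes in $L^8(\Omega;X_k)$. For $z\in\mathbb X_0$, define
\begin{gather}
  Y_z(t)=\int_0^te^{(t-s)\Delta}\big(g\,\dd s+\sigma(\bar u+\ell_c+z)\dd W\big),\label{5.Y}\\
  \mathcal F(z)=Y_z+\mathcal G\big[(\bar A-\mathrm{Id})Y_z+R_\eta(\ell_c+z)\big].\nonumber
\end{gather}
By Lemma \ref{lem.G}, $\mathcal F(z)$ is progressively measurable, and a fixed point of $\mathcal F$ solves \eqref{5.z}. Note that $\int_0^T\|z\|_{L^2}^8\dd t\le T^3\|z\|_{X_0}^8$. Assumption (A4), Lemmas \ref{lem.G} and \ref{lem.Y}, and \eqref{5.R} thus yield
\begin{align*}
  \|\mathcal F(z)-\mathcal F(\tilde z)\|_{\mathbb X_0}&\le C(\eta+T^{3/8})\|z-\tilde z\|_{\mathbb X_0},\\
  \|\mathcal F(z)\|_{\mathbb X_1}&\le C+C(\eta+T^\omega+T^{3/8})\|z\|_{\mathbb X_1}.
\end{align*}
We fix $\eta<\frac12\min_i\inf\bar u_i$ and $T\le T^*$ so small that both prefactors are at most $1/2$. The Picard iterates starting from zero converge in $\mathbb X_0$ and remain bounded in $\mathbb X_1$. By weak lower semicontinuity, their limit $z^c$ lies in $\mathbb X_1$, with a bound independent of $c$.

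\subsection{Properties of the solutions}

By Lemmas \ref{lem.G} and \ref{lem.Y} and by \eqref{5.ell}, the process $\ell_c+z^c$ is a.s.\ continuous on $[0,T]\times\overline I$ and vanishes at $t=0$. Hence
$$
  \tau_c=T\wedge\inf\{t:\|\ell_c(t)+z^c(t)\|_{L^\infty}\ge\eta\}
$$
is an a.s.\ positive stopping time. Up to $\tau_c$, the truncation is inactive. Thus $u^c=\bar u+\ell_c+z^c$ solves \eqref{1.eq} with no-flux boundary conditions, and it is bounded above and away from zero.

We have $\bar u(t)\to u^0$ in $L^2(I)$ as $t\to0$ and $\|\bar u+\ell_c\|_{H^1}\le Ct^{-1/4}$. H\"older's inequality gives $X_1\subset L^4(0,T;H^1(I))$. This proves that $(u^c,\tau_c)$ is a local strong solution with initial datum $u^0$ and that (i) holds.

For (ii), define
$$
  \mathcal E_c=\bigg\{u:\int_0^\delta\big(t^{-\gamma}|u(t)-\bar u(t)-\ell_c(t)|_{0,t}\big)^8\frac{\dd t}t<\infty\mbox{ for some }\delta>0\bigg\}.
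$$
These are Borel sets, and $u^c(\cdot\wedge\tau_c)\in\mathcal E_c$ a.s., since $z^c\in X_0$. As $t\to0$,
$$
  t^{-\omega}|\ell_1(t)|_{0,t}=\big\|\re\big(e^{\mathrm i(\operatorname{Im}\lambda)\log t}Z\big)\big\|_{L^2(\R)}+o(1).
$$
The norm on the right is a continuous periodic function of $\log t$ that does not vanish identically. Since $\gamma>\omega$, we obtain $\int_0^\delta(t^{-\gamma}|\ell_1|_{0,t})^8\dd t/t=\infty$ for every $\delta>0$. As $\ell_c-\ell_{c'}=(c-c')\ell_1$, the sets $\mathcal E_c$ are pairwise disjoint.

For (iii), note that $u^c$ takes values in a compact subset of $(0,\infty)^n$ and that $\pa_xP(u^c)\in L^2((0,\tau_c)\times I)$. We modify $h$ outside this subset to a smooth compactly supported function and apply the It\^o formula for variational solutions \cite{Kry13}.

If $\sigma=0$, all quantities are deterministic. Lemma \ref{lem.Y}, applied on $(0,t)$, gives $\|Y_z(t)\|_{L^\infty}\le Ct^{1/8}$. Hence $\|\ell_c+z^c\|_{L^\infty}\le Ct^\omega$ uniformly in $c$, which proves (iv). \qed

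\subsection{Proof of Corollary \ref{coro.law}}

We use the existence theorem with self-diffusion from \cite{BHJ22}. It states that, under (A1) and (A3)--(A5), a martingale solution on $[0,T^*]$ exists for every nonnegative initial datum in $L^\infty(\Omega;L^2(\dom))$.

The law $\mu$ of $u^c(\tau_c)$ is concentrated on a bounded set of nonnegative functions in $L^2(\dom)$. Let $(\hat u,\hat W)$ be a martingale solution with initial law $\mu$, and let $\mathbb Q_v$ be a regular conditional law of its path given $\hat u(0)=v$. Since $\hat u(0)$ is measurable with respect to the initial $\sigma$-algebra, $\mathbb Q_v$ is for $\mu$-a.e.\ $v$ the law of a martingale solution starting from $v$.

We run $(u^c,W)$ up to time $\tau_c$ and continue with a path drawn from $\mathbb Q_{u^c(\tau_c)}$, adding its Wiener increments to $W(\tau_c)$. By the standard concatenation of martingale problems at a stopping time \cite[Section 6.1]{StVa79}, this defines a martingale solution on $[0,T^*]$. It agrees with $u^c$ up to $\tau_c>0$, so its law is concentrated on $\mathcal E_c$. Part (ii) of Theorem \ref{thm.non} finishes the proof. \qed

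\section{Proof of Theorem \ref{thm.two}}\label{sec.two}

We use the $H^{-1}$ method with a constant nondiagonal weight. Replacing $(u_1,u_2)$ by $(a_{21}u_1,a_{12}u_2)$, we may assume that $a_{12}=a_{21}=1$. The self-diffusion coefficients become $\alpha=a_{11}/a_{21}$ and $\beta=a_{22}/a_{12}$. Then $A(u)=\diag(a_{10},a_{20})+u_1A_1+u_2A_2$, where
$$
  A_1=\begin{pmatrix}2\alpha&1\\0&1\end{pmatrix},\quad
  A_2=\begin{pmatrix}1&0\\1&2\beta\end{pmatrix}.
  \qquad\mbox{We set}\quad
  \Sigma=\begin{pmatrix}1+2\alpha&-1\\-1&1+2\beta\end{pmatrix}.
$$
The matrix $\Sigma$ is positive definite. The symmetric parts of $\Sigma A_1$ and $\Sigma A_2$ are $\diag(2\alpha(1+2\alpha),2\beta)$ and $\diag(2\alpha,2\beta(1+2\beta))$, respectively. The symmetric part of $\Sigma\diag(a_{10},a_{20})$ is positive definite by \eqref{2.two}.

Let $u$ and $v$ be two solutions, and put $z=u-v$ and $\varrho=1+|u|+|v|$. The difference $w=P(u)-P(v)=A((u+v)/2)z$ satisfies
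\begin{equation}\label{6.mon}
  z\cdot\Sigma w\ge c_0\varrho|z|^2,\qquad |w|\le C\varrho|z| .
\end{equation}
The masses are continuous in time and the densities are nonnegative, so $\varrho\in L^\infty(0,T^*;L^1(I))$ a.s. The inequality $\|u\|_{L^4}^4\le C\|u\|_{L^1}^2\|u\|_{H^1}^2$ then shows that $w\in L^2((0,T^*)\times I)$ a.s.

For $k\ge1$, let $\mathcal R=(k-\Delta)^{-1}$ and $E=\langle z,\Sigma\mathcal Rz\rangle$. After localization, It\^o's formula in the triple $L^2\subset(H^1)'\subset(H_N^2)'$ applies \cite[Theorem 4.2.5]{LiRo15}. Using $\Delta\mathcal R=k\mathcal R-\mathrm{Id}$, the bound $\|\mathcal R\|\le1/k$ on $L^2$, Assumption (A4), and \eqref{6.mon}, we obtain
$$
  \dd E\le\int_I\Big(-2c_0\varrho|z|^2+Ck\varrho|z||\mathcal Rz|+\frac Ck|z|^2\Big)\dd x\dd t+\dd\mathcal M
$$
with a local martingale $\mathcal M$. We fix $k$ so large that $C/k\le c_0$. Young's inequality and $\|\mathcal Rz\|_{L^\infty}^2\le CE$ give $\dd E\le C\|\varrho\|_{L^1}E\,\dd t+\dd\mathcal M$. Therefore $E(t)\exp(-C\int_0^t\|\varrho\|_{L^1}\dd s)$ is a nonnegative local supermartingale that starts from zero, and it vanishes. \qed

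\section{Discussion of the noise terms and of weak--strong uniqueness}\label{sec.disc}

\subsection{Noise terms}
On an interval, Theorem \ref{thm.non} requires only Lipschitz continuity of $\sigma$. It covers, for instance, additive noise with trace-class covariance that acts on every Fourier mode. The example
$$
  \sigma_{ij}(u)=\delta_{ij}\frac{u_i^+}{1+(u_i^+)^{1/2+\delta}}\sum_{k=1}^\infty\alpha_k(e_k,\cdot)_{\mathfrak U},\qquad \delta>0,\quad(\alpha_k)\in\ell^2,
$$
satisfies (A4) in every dimension and the inequality in (A5) by \cite[Section 7]{BHJ22}. Corollary \ref{coro.law} thus applies to it on all cylinders.

\subsection{Weak--strong uniqueness}
The relative entropy method compares a bounded positive solution $u$ with a second one, $v$, and has to control $\int|z|^2|\pa_xv|^2\dd x$ for $z=u-v$. In one dimension, the Gagliardo--Nirenberg and Young inequalities give
\begin{equation}\label{7.gn}
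  \int_I|z|^2|\pa_xv|^2\dd x\le\delta\|\pa_xz\|_{L^2}^2+C(\delta)\big(1+\|\pa_xv\|_{L^2}^4\big)\|z\|_{L^2}^2 .
\end{equation}
The method therefore works if $v\in L^4(0,T;H^1(I))$. By Theorem \ref{thm.non}(i), the exponent $4$ cannot be lowered.

The preprint \cite[Theorem 1]{GHJ26}, in the version available to us, states weak--strong uniqueness under the condition $\na v\in L^2(0,T;L^p(\dom))$ with $p>d$. For $d=1$ and $p=2$, this is incompatible with Theorem \ref{thm.non}. The argument there uses \eqref{7.gn} with the power $2$ in place of $4$. That inequality fails for small $\delta$, as one sees by inserting $z(x/r)$ and $v(x/r)$ with fixed compactly supported functions $z$, $v$ and letting $r\to0$. With the time exponent $2p/(p-d)$ that interpolation provides, there is no conflict.

\subsection{Limitations}
Our initial data are discontinuous, and the coefficients lie near the special values $a^\eps$. In dimension $d\ge2$, we use a cylinder and noise that respects its symmetry. We do not decide whether two-species solutions with discontinuous data are unique when \eqref{2.two} fails.

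\begin{appendix}
\section{Proofs of some lemmas}\label{sec.app}

\subsection{Proof of Lemma \ref{lem.line}}

Extending $f$ by zero, we may take $T=1$. In both cases, there is $\gamma'\in(0,\gamma)$ such that solutions to the homogeneous equation satisfy
\begin{equation}\label{a.gr}
  |z(t)|_{0,t}\le C(t/s)^{\gamma'}|z(s)|_{0,s},\qquad 0<s\le t\le1 .
\end{equation}
In the first case, this follows from the definition of $\omega$ and scale invariance. In the second case, it follows from \eqref{3.en} with $\eps_k=0$.

Let $I_j=(4^{j-1},4^j)$ for $j\le0$. The rescaled coefficients $\bB(4^jt,2^jx)$ have derivatives that are bounded on $[1/4,16]\times\R$ uniformly in $j$. Hence \eqref{3.mr} and the smoothing estimate hold on each rescaled block with the same constants.

Let $z^j$ be the solution with right-hand side $f1_{I_j}$ that vanishes for $t\le4^{j-1}$. Then $z=\sum_jz^j$. Put $f_j=(\int_{I_j}|tf|_{k-2,t}^8\dd t/t)^{1/8}$. We claim that
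\begin{equation}\label{a.conv}
  \bigg(\int_{I_l}|z^j|_{k,t}^8\frac{\dd t}t\bigg)^{1/8}\le C4^{\gamma'(l-j)}f_j\quad\mbox{for }j\le l\le0 .
\end{equation}
For $l\le j+2$, this is the rescaled estimate \eqref{3.mr}. For $l\ge j+3$, the same estimate provides $s\in I_{j+1}$ with $|z^j(s)|_{0,s}\le Cf_j$. If $t\in I_l$, then $t/4\ge s$, and smoothing together with \eqref{a.gr} gives
$$
  |z^j(t)|_{1,t}\le C|z^j(t/4)|_{0,t/4}\le C(t/s)^{\gamma'}f_j .
$$
This proves \eqref{a.conv}. We multiply by $4^{-\gamma l}$, sum over $j$, and apply Young's convolution inequality in $\ell^8$. Since $\gamma'<\gamma$, we obtain $\|z\|_{X_k}\le C\|tf\|_{X_{k-2}}$.

For $k=1$, the equation also bounds $\|t\pa_tz\|_{X_{-1}}$. On each rescaled block, $L^8(H^1)\cap W^{1,8}(H^{-1})$ embeds into $C^0(B^{3/4}_{2,8})$ and hence into the bounded continuous functions. This gives the $L^\infty$ estimate. \qed

\subsection{Proof of Lemma \ref{lem.pers}}

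We consider $\xi\to+\infty$; the other end is treated in the same way. Since $A(u_+)^{-1}$ is positive stable, there is a constant symmetric positive definite matrix $H$ such that
$$
  J\cdot HA(u)^{-1}J\ge c_0|J|^2
$$
for all $J\in\R^n$, all $u$ in a ball $B_{2\delta}(u_+)$ with closure in $(0,\infty)^n$, and all coefficients close to $a$.

Let $(\tilde U,\tilde J)$ solve \eqref{4.prof} for such coefficients, with $\tilde U(\xi_0)\in B_\delta(u_+)$ for some $\xi_0\ge1$. As long as $\tilde U$ stays in $B_{2\delta}(u_+)$, differentiating $\tilde J\cdot H\tilde J$ yields
$$
  |\tilde J(\xi)|\le C|\tilde J(\xi_0)|e^{-c_0(\xi^2-\xi_0^2)},\qquad
  |\tilde U(\xi)-\tilde U(\xi_0)|\le C|\tilde J(\xi_0)|,
$$
with constants independent of $\xi_0$. If $|\tilde J(\xi_0)|$ is small, then $\tilde U$ never leaves the ball, it converges to a positive limit, and $\tilde J$ decays like a Gaussian. Higher derivatives are estimated by differentiating \eqref{4.prof}.

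The given profile satisfies these conditions for all large $\xi_0$. By continuous dependence on $[-\xi_0,\xi_0]$, so do the solutions generated by nearby triples, and they are profiles as well. Their tails are uniformly controlled by the two estimates above. Convergence on compact intervals therefore implies convergence in $W^{1,\infty}(\R)$. \qed
\end{appendix}

\end{document}
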